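\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[bookmarks=false]{hyperref}

\title{Analytic but wobbly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cornonum}{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that the regular fractional iterates of $e^x$, in the sense of L\'evy and Szekeres, are nowhere real-analytic, and that the same holds for Walker's smooth Abel function. The obstruction is not peculiar to their construction: analytic half-iterates of exponentials with different bases always cross infinitely often, so no Hardy field of analytic germs contains two of them.
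\end{abstract}

\maketitle

\section{Introduction}

This note is about fractional iteration of exponential maps on the real line. Our results hold in a class $\cE$ of maps, defined below, each of which has a normal form called its model.

\begin{mainthm} \label{mthmRegular}
The regular Abel function of $e^x$ is nowhere analytic, and so is every regular iterate of $e^x$ of non-integer order. The same is true for each $F \in \cE$ whose model is not $e^x-1$.
\end{mainthm}
When the model is $e^x-1$, all of these functions are analytic. For the other maps, one might hope to reconcile analyticity with regular growth by choosing the iterates differently. This cannot be done.

\begin{mainthm} \label{mthmCross}
Let $F, G \in \cE$ have different models; for instance, $F(x) = a^x$ and $G(x) = b^x$ with $1<a<b$.
\begin{enumerate}
\item If $\varphi$ and $\psi$ are analytic iterates of $F$ and $G$ of the same non-integer order, then $\varphi - \psi$ takes both signs on $[x, F(x)]$ for every large $x$.
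\item If $A$ and $B$ are analytic Abel functions of $F$ and $G$, then $A-B$ has no limit, finite or infinite, at $+\infty$.
\end{enumerate}
\end{mainthm}

\begin{dfn}
A \emph{Hardy field} is a field of germs of real functions at $+\infty$ which is closed under differentiation.
\end{dfn}
Each member of a Hardy field is eventually of constant sign and eventually monotone, so Theorem~\ref{mthmCross} gives the following.
\begin{cornonum}
No Hardy field of analytic germs contains half-iterates of both $2^x$ and $e^x$, or Abel functions of both. The same holds for any two maps in $\cE$ with different models.
\end{cornonum}

Unless a domain is named, functions are germs at $+\infty$. Analytic means real-analytic, and a germ is \emph{nowhere analytic} if, on some half-line, it is analytic at no point. We write $F^n$ for the $n$th iterate of $F$. An \emph{Abel function} of $F$ is a continuous, strictly increasing $A$ with $A \circ F = A+1$. For any such $A$ and any $t \in \R$, we call $A^{-1}\circ(A+t)$ an \emph{iterate of order $t$}. Every continuous, strictly increasing solution of $\varphi\circ\varphi = F$ is an iterate of order $1/2$, as one sees by halving an Abel function of $\varphi$.

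A \emph{model} is a function $f$, holomorphic on some right half-plane and real on the real axis, with $|f(z) - e^z| \leq |z|^p$ there for some integer $p \geq 1$. Let $\Gamma$ be the group of germs generated, under composition, by $\exp$ and the increasing affine maps. The class $\cE$ consists of the germs $F = k^{-1}\circ f\circ k$ with $k \in \Gamma$ and $f$ a model; we say that $F$ has model $f$. Thus $b^x$ has model $e^z + \log\log b$, the maps $xe^x$ and $x^x$ have model $e^z+z$, and $\cE$ also contains $\lambda e^x$ for $\lambda>0$, $\sinh x$, $\cosh x$ and $e^{x^2}$. We make no claim about maps outside $\cE$.

The map $e^x-1$ has a parabolic fixed point at $0$. Its Fatou coordinate $B_0$ is an Abel function which is analytic, with positive derivative, on $(0,\infty)$; see \cite{Sze}. The \emph{regular Abel function} of $F \in \cE$ is
$$
A = \lim_{n\to\infty} \bigl(B_0\circ F^n - n\bigr),
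$$
and the \emph{regular iterates} of $F$ are the ones it defines. For $F = \exp$, the functional equation extends $A$ to $\R$. Since $\exp$ is a local analytic diffeomorphism, Theorem~\ref{mthmRegular} then holds at every point where the functions are defined.

The problem comes from the search for a natural half-iterate of $e^x$. There is none among Hardy's logarithmico-exponential functions \cite{Har}. Kneser \cite{Kne} found an analytic one, but there are infinitely many, and analyticity does not single out one of them. L\'evy \cite{Lev} proposed selecting iterates by the regularity of their growth, and Szekeres \cite{Sze} carried this out with $e^x-1$ as the reference map, arriving at the definition above. Walker \cite{Wal} proved that the resulting Abel function of $e^x$ and its inverse are $C^\infty$. Whether they are analytic was left open and, as far as we know, has remained so. A negative answer was conjectured in online discussions of tetration, notably by S.~Levenstein; crossings like those of Theorem~\ref{mthmCross} were observed there numerically, for particular iterates.

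Boshernitzan \cite{Bos} showed that Kneser's solution of $E(x+1) = e^{E(x)}$ lies in a Hardy field. So one base can be accommodated analytically, while by our corollary two cannot. \'Ecalle \cite{Eca} studies regular iteration within a class of quasi-analytic germs. The corollary shows that a theory of this kind has to leave the analytic category.

The closest recent work is in complex dynamics. Hairs of exponential maps are $C^\infty$ curves \cite{Via}, and Cui, Huang and Wang \cite{CHW} have shown that, apart from trivial ones, they are not analytic. The real half-line is a trivial hair, so their theorem does not apply here. Our concern is the conjugacy between two maps along it, which is the real case of the conjugacies in \cite{SZ, Rem}. We show that the integer iterates are the only analytic maps, even locally, which this conjugacy carries to analytic maps.

Our magnification step parallels one of Dobbs \cite{Dob}. To find dense orbits on Jordan curves, he takes a short arc crossing a hair and pushes it along the hair. It becomes a long, almost straight segment, which the map then winds round a circle. We push a small disc along the real hair in the same way, and carry a holomorphic function with it. This function stays bounded, yet along the hair it behaves roughly like $\exp(-e^z)$, which is huge on part of any vertical segment that $\exp$ winds round a large circle. The classical two-constants argument behind Carlson's theorem turns this into a contradiction.

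\begin{example}
In Theorem~\ref{mthmCross}, analytic cannot be weakened to $C^\infty$. Let $\varphi$ and $\psi$ be the regular half-iterates of $e^x$ and $G(x) = e^x-1$, which are smooth by \cite{Wal}. The map $h$ of Lemma~\ref{lemLevy} below satisfies $h\circ\varphi = \psi\circ h$, and $\eps(x) := h(x)-x \sim e^{-x}$. Hence
$$\varphi(x) - \psi(x) = \psi'(\xi)\eps(x) - \eps(\varphi(x))$$
for some $\xi > x$. Differentiating $\psi\circ G^n = G^n\circ\psi$ on a fundamental interval shows that $\psi'\to\infty$. As $\varphi(x)>x$, it follows that $\varphi > \psi$ on a half-line.
\end{example}

\section{Proofs}
Fix models $f$ and $g$, with a common exponent $p$. We write $D(z,r)$ for the open disc with centre $z$ and radius $r$.

\begin{lem} \label{lemBasic}
There is $X \geq 100$ such that, for all real $x \geq X$ and $u \in \{f,g\}$:
\begin{itemize}
\item[(a)] $u(z)e^{-z}$ and $u'(z)e^{-z}$ are within $1/100$ of $1$ on $D(x,x/2)$;
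\item[(b)] a branch of $u^{-1}$ maps $D(u(x), u(x)/2)$ univalently into $D(x,1)$ and sends $u(x)$ to $x$;
\item[(c)] $g^{-1}\circ f$ extends holomorphically to $D(x,x/4)$, where it moves each point by less than $1$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from the definition of a model and Cauchy's estimates. So on $D(x,x/2)$ we can write $u(z) = \exp(z + \eta_u(z))$ with $|\eta_u| < 1/50$.

If $w \in D(u(x),u(x)/2)$, then $|\log w - x| < 3/4$. By Rouch\'e's theorem, the equation $z+\eta_u(z) = \log w$ has exactly one solution in $D(x,1)$, which gives (b). Likewise, for $z \in D(x,x/4)$, the equation $w + \eta_g(w) = z+\eta_f(z)$ has exactly one solution $w$ in $D(z,1)$, which gives (c).
\end{proof}
By uniqueness, these branches are real on the real axis. On $(X/2,\infty)$ we have $2 < u' < 2u$ and $u(x) > x+1$. In particular, distinct real orbits drift infinitely far apart.

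The next lemma is L\'evy's construction, with the error bounds that we need. Put $h_n := g^{-n}\circ f^n$.

\begin{lem} \label{lemLevy}
If $X$ is large enough, the maps $h_n$ converge uniformly on $[X,\infty)$ to a continuous, strictly increasing map $h$ with $h\circ f = g\circ h$. For $x \geq X$,
\begin{equation} \label{eqnError}
|h(x) - x| \leq e^{-x/2} \quad\text{and}\quad |h(x) - h_1(x)| \leq \exp(-e^x/4).
\end{equation}
\end{lem}
\begin{proof}
We have $|g(h_1(x)) - g(x)| = |f(x)-g(x)| \leq 2x^p$. By Lemma~\ref{lemBasic}, if $X$ is large,
$$|h_1(x) - x| \leq 6x^pe^{-x} \leq \tfrac12 e^{-x/2}.$$
Suppose that $|h_n(x) - x| \leq e^{-x/2}$ on $[X,\infty)$. Since $h_{n+1} = g^{-1}\circ h_n\circ f$,
$$
|h_{n+1}(x) - h_1(x)| \leq |h_n(f(x)) - f(x)| \leq \exp(-e^x/4) \leq \tfrac12 e^{-x/2}.
$$
By induction, \eqref{eqnError} holds with any $h_n$, $n\geq1$, in place of $h$. The same recursion gives $\sup|h_{n+1}-h_n| \leq \frac12\sup|h_n - h_{n-1}|$. So the limit $h$ exists, is continuous and non-decreasing, and satisfies \eqref{eqnError} and $h\circ f = g\circ h$.

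If $x<y$, then $f^n(y) - f^n(x) \to\infty$. By \eqref{eqnError}, $h(f^n(x)) \neq h(f^n(y))$ for large $n$, and therefore $h(x) \neq h(y)$.
\end{proof}

We now push a disc along the hair, as \cite{Dob} does with an arc. For real $x_0 \geq X+1$, write
$$
x_n := f^n(x_0), \qquad \Lambda_n(x_0) := (f^n)'(x_0), \qquad \Delta_n(x_0) := D\Bigl(x_0, \frac{x_n}{16\Lambda_n(x_0)}\Bigr).
$$

\begin{lem} \label{lemMagnify}
The branch of $f^{-n}$ sending $x_n$ to $x_0$ is univalent on $D(x_n,x_n/2)$, and
$$
\Lambda_n(x_0)\bigl(f^{-n}(x_n+\zeta) - x_0\bigr) \to \zeta
$$
locally uniformly in the plane as $n \to \infty$. Moreover, for $n \geq 1$, $h_{n+1}$ extends holomorphically to $\Delta_n(x_0)$, where
$$|h_{n+1} - h(x_0)| \leq 2^{1-n}.$$
\end{lem}
\begin{proof}
The branch is a composition of branches given by Lemma~\ref{lemBasic}(b). As $x_n\to\infty$, the limit follows from Koebe's distortion theorem. By Koebe's one-quarter theorem, $f^n$ maps $\Delta_n(x_0)$ into $D(x_n,x_n/4)$.

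Put $w_j := g^j(h(x_0)) = h(x_j)$. By Lemma~\ref{lemBasic}(c) and \eqref{eqnError}, $h_1$ maps $D(x_n,x_n/4)$ into $D(w_n,w_n/2)$. A branch of $g^{-1}$ maps the latter disc into $D(w_{n-1},1)$, and each of the remaining $n-1$ branches leading back to $w_0$ contracts by a factor of at least $2$. Since $h_{n+1} = g^{-n}\circ h_1\circ f^n$, this proves the last claim.
\end{proof}

\medskip

We use the two-constants theorem \cite[Theorem~4.3.7]{Ran} in the following form. Let $\Omega$ be a disc or a half-plane, let $S$ be a line segment which is closed in $\Omega$, and let $\omega$ be the harmonic measure of $S$ in $\Omega\setminus S$. If $V$ is holomorphic on $\Omega$, with $|V|\leq 1$ on $\Omega$ and $|V| \leq \eps \leq 1$ on $S$, then $|V(z)| \leq \eps^{\omega(z)}$ on $\Omega \setminus S$.

\begin{lem} \label{lemApart}
If $f \neq g$, there is $C>0$ such that, for all large $T$,
$$\max_{T/2\leq t\leq T} |f(t)-g(t)| \geq e^{-CT}.$$
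\end{lem}
\begin{proof}
The function $\delta(z) := (f(z)-g(z))/(2z^p)$ is holomorphic and bounded by $1$ on a half-plane $\{\Re z>a\}$, with $a \geq 1$. Fix a real $t_0>a$ with $\delta(t_0)\neq0$.

Let $\omega$ be the harmonic measure of $S = [1/2,2/3]$ in $\{\Re z>0\} \setminus S$. It is positive and vanishes on the imaginary axis. By Hopf's lemma, there is $c>0$ with $\omega((t_0-a)/T) \geq c/T$ for large $T$. The two-constants theorem, applied to $z\mapsto\delta(a+Tz)$, gives
$$
\log|\delta(t_0)| \leq \frac cT \log \max_{a+TS}|\delta|.
$$
For large $T$, the segment $a+TS$ lies in $[T/2,T]$, and $|f-g|\geq|\delta|$ on it.
\end{proof}

\begin{prop} \label{propRigid}
Suppose that $f\neq g$. Let $I \subset (X+1,\infty)$ be an open interval and let $\varphi : I \to (X+1,\infty)$ be analytic and strictly increasing. If $\psi := h\circ\varphi\circ h^{-1}$ is analytic on $h(I)$, then $\varphi = f^m$ on $I$ for some $m\in\Z$.
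\end{prop}
\begin{proof}
Suppose not. By the identity theorem, $\varphi$ agrees with each $f^m$ at only countably many points, and $\psi'$ has only countably many zeros. So we can choose $x_0\in I$ such that $\psi'(h(x_0))>0$ and $y_0 := \varphi(x_0)$ is not of the form $f^m(x_0)$. We may replace $\varphi$, $\psi$ and $x_0$ by $f^i\circ\varphi\circ f^{-j}$, $g^i\circ\psi\circ g^{-j}$ and $f^j(x_0)$, for any $i,j\geq0$. In this way we arrange that
$$x_0<y_0<x_1.$$
Put $y_n := f^n(y_0)$. Extend $\varphi$ and $\psi$ holomorphically to discs around $x_0$ and $h(x_0)$.

Take $C$ from Lemma~\ref{lemApart} and put $M := 2C+6$. Let $\omega_0 \in (0,1)$ be the minimum, over $|\zeta|\leq1/4$, of the harmonic measure of $[1/2,1)$ in $D(0,1)\setminus[1/2,1)$. Fix $R\geq4$ with
\begin{equation} \label{eqnR}
\omega_0e^{R/2} \geq 5M.
\end{equation}
From now on $n$ is large. For $\zeta \in D(0,R)$, we write $z := f^{-n}(x_n+\zeta)$ and set
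$$
V_n(\zeta) := \psi(h_{n+1}(z)) - h_{n+1}(\varphi(z)).
$$

We first check that $V_n$ is defined. By Lemma~\ref{lemMagnify}, $|z-x_0| \leq 2R/\Lambda_n(x_0)$. Hence $z \in\Delta_n(x_0)$ and $|\varphi(z) - y_0| = O(1/\Lambda_n(x_0))$. As $f'(y_{n-1}) \leq 2y_n$, the radius of $\Delta_n(y_0)$ is at least $1/(32\Lambda_{n-1}(y_0))$. Since $x_{j+1}-y_j\to\infty$,
$$
\frac{\Lambda_n(x_0)}{\Lambda_{n-1}(y_0)} = f'(x_0)\prod_{j=0}^{n-2}\frac{f'(x_{j+1})}{f'(y_j)} \to\infty.
$$
Thus $\varphi(z)\in\Delta_n(y_0)$. By Lemma~\ref{lemMagnify}, $V_n$ is holomorphic on $D(0,R)$ and tends uniformly to $\psi(h(x_0)) - h(y_0) = 0$. In particular, $|V_n|\leq1$.

Next we estimate $V_n$ on the real diameter. Put $E := h-h_{n+1}$. For real $x \geq X$ and $s = f^n(x)$, the expanding map $g^n$ sends $h(x)$ to $h(s)$ and $h_{n+1}(x)$ to $h_1(s)$. By \eqref{eqnError},
\begin{equation} \label{eqnE}
|E(x)| \leq \exp\bigl(-e^{f^n(x)}/4\bigr).
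\end{equation}
Let $\zeta$ be real. Then $z$ is real and $\psi(h(z)) = h(\varphi(z))$, so
\begin{equation} \label{eqnV}
V_n(\zeta) = E(\varphi(z)) - \psi'(\xi)E(z)
\end{equation}
for some $\xi$ between $h(z)$ and $h_{n+1}(z)$. Here $\psi'(\xi)$ is bounded above and away from zero, independently of $n$ and $\zeta$. We have $\varphi(z) > (x_0+y_0)/2 > x_0$ and orbits drift apart, so $f^n(\varphi(z)) \geq x_n+R$. By \eqref{eqnE},
\begin{equation} \label{eqnEphi}
|E(\varphi(z))| \leq \exp\bigl(-e^{x_n+R}/4\bigr) \leq \exp(-Me^{x_n}).
\end{equation}
Since $f^n(z) = x_n+\zeta$, combining \eqref{eqnE}, \eqref{eqnV} and the first inequality in \eqref{eqnEphi} gives
$$
|V_n(\zeta)| \leq \exp\bigl(-e^{x_n+R/2}/5\bigr) \quad\text{for } \zeta\in[R/2,R).
$$

Now we use the size of the disc. The harmonic measure of $[R/2,R)$ in the slit disc $D(0,R) \setminus [R/2,R)$ is at least $\omega_0$ on $[-1,0]$, whatever the value of $R \geq 4$. By the two-constants theorem and \eqref{eqnR}, $|V_n| \leq \exp(-Me^{x_n})$ on $[-1,0]$. Put $T := x_{n+1}$, so that $e^{x_n}\geq T/2$. From \eqref{eqnV} and \eqref{eqnEphi},
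\begin{equation} \label{eqnSmall}
|E(z)| = O(e^{-MT/2}) \quad\text{for } \zeta\in[-1,0].
\end{equation}

It remains to see that this is too small. Let $t\in[T/2,T]$. By Lemma~\ref{lemBasic}(a), $f(x_n-1) < T/2$, so $t = f^{n+1}(z)$ for some $\zeta\in[-1,0]$. The map $g^{n+1}$ sends $h(z)$ to $h(t)$ and $h_{n+1}(z)$ to $t$. As $g'<2g$, its derivative between these two points is at most $(2T+2)^{n+1}$. This is $e^{o(T)}$, because $n\leq x_n\leq\log 2T$. By \eqref{eqnSmall} and \eqref{eqnError},
$$
|h_1(t)-t| \leq |h(t)-t| + \exp(-e^t/4) \leq e^{-MT/2+o(T)}.
$$
Therefore, uniformly in $t \in [T/2,T]$,
$$
|f(t)-g(t)| = |g(h_1(t))-g(t)| \leq 2e^{T+1}|h_1(t)-t| \leq e^{-(C+1)T}.
$$
This contradicts Lemma~\ref{lemApart}.
\end{proof}

\medskip

We pass from models to the whole class $\cE$.

\begin{lem} \label{lemGroup}
For each $k\in\Gamma$ there is $\ell\in\Z$ such that $g^{-n}\circ k\circ g^n \to g^\ell$, locally uniformly on some half-line.
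\end{lem}
\begin{proof}
If $k$ is any germ with $k(x)-x$ bounded, then $g^{-n}\circ k\circ g^n$ tends to the identity, because $g^{-1}$ contracts. This applies to $g^{-1}\circ k\circ g$ for $k$ affine and increasing, to $g^{-1}\circ\exp$, and to $\log\circ\, g$. So the claim holds for increasing affine maps, for $\exp$ and for $\log$, with $\ell = 0$, $1$ and $-1$ respectively. The claim is preserved under composition.
\end{proof}

\begin{prop} \label{propGeneral}
Let $F,G\in\cE$ have models $f$ and $g$. On some half-line, the maps $H_n := G^{-n}\circ F^n$ converge to a continuous, strictly increasing map $H$ with $H\circ F = G\circ H$. If $f=g$, then $H$ is analytic. If $f\neq g$, the following hold.
\begin{enumerate}
\item If $\varphi$ is an analytic, strictly increasing map between intervals lying far enough to the right, and $H\circ\varphi\circ H^{-1}$ is analytic, then $\varphi$ is an integer iterate of $F$.
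\item $H$ is nowhere analytic.
\end{enumerate}
\end{prop}
\begin{proof}
Write $F = k_1^{-1}\circ f\circ k_1$ and $G = k_2^{-1}\circ g\circ k_2$, and put $k := k_2\circ k_1^{-1}$. By Lemmas~\ref{lemLevy} and~\ref{lemGroup},
$$
H_n = k_2^{-1}\circ(g^{-n}\circ k\circ g^n)\circ h_n\circ k_1 \to k_2^{-1}\circ g^\ell\circ h\circ k_1 =: H.
$$
If $f=g$, then $h$ is the identity. If $f \neq g$, then (1) is Proposition~\ref{propRigid} applied to $k_1\circ\varphi\circ k_1^{-1}$.

If $H$ were analytic on an interval, it would be an analytic diffeomorphism on a smaller one. There it would conjugate a small translation to an analytic map, contrary to (1).
\end{proof}

\begin{rem}
Taking $G=F$, so that $H$ is the identity, shows that each $F\in\cE$ has only one model.
\end{rem}

\begin{cor}
Theorem~\ref{mthmRegular} holds.
\end{cor}
\begin{proof}
Take $G(x) = e^x-1$. Then $B_0\circ F^n-n = B_0\circ H_n$, so the regular Abel function of $F$ is $A = B_0\circ H$. As $B_0$ is an analytic diffeomorphism, $A$ is nowhere analytic by Proposition~\ref{propGeneral}(2).

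The map $H$ conjugates the regular iterate $A^{-1}\circ(A+t)$ to $B_0^{-1}\circ(B_0+t)$, which is analytic. If the former is analytic on an interval far enough to the right, then by Proposition~\ref{propGeneral}(1) it equals some $F^m$ there. Hence $t=m \in \Z$.
\end{proof}

\begin{cor}
Theorem~\ref{mthmCross} holds.
\end{cor}
\begin{proof}
Let $A$ and $B$ be any Abel functions of $F$ and $G$. The function $A-B\circ H$ is unchanged by precomposition with $F$. So it equals $P\circ A$ for a continuous function $P$ of period $1$.

For (1), choose $A$ and $B$ so that $\varphi = A^{-1}\circ(A+t)$ and $\psi = B^{-1}\circ(B+t)$, where $t\notin\Z$. With $s = A(x)$,
$$
B\bigl(H(\varphi(x))\bigr) - B\bigl(\psi(H(x))\bigr) = P(s)-P(s+t).
$$
The right-hand side does not vanish identically, for otherwise $H\circ\varphi = \psi\circ H$, contrary to Proposition~\ref{propGeneral}(1). It is periodic with mean zero, so it takes both signs. Take a large $x$ with $H(\varphi(x)) < \psi(H(x))$. Then $H_n(\varphi(x)) < \psi(H_n(x))$ for all large $n$. Applying $G^n$, and using that $\varphi$ commutes with $F$ and $\psi$ with $G$, we obtain
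$$
\varphi(F^n(x)) < \psi(F^n(x)).
$$
In the same way, the opposite inequality holds along the tail of another orbit of $F$. Every interval $[y,F(y)]$ with $y$ large meets both tails.

For (2), let $A$ and $B$ be analytic. For each large $x$,
$$
(A-B)(F^n(x)) = A(x)-B(H_n(x)) \to P(A(x)).
$$
If $A-B$ had a limit, then $P$ would be a constant $c$, and so $H = B^{-1}\circ(A-c)$. This map is analytic wherever $B'\circ H\neq0$, which contradicts Proposition~\ref{propGeneral}(2).
\end{proof}

\end{document}
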